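\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title[Consecutive multiplicatively dependent triples]{A short proof of the
Vukusic--Ziegler theorem on consecutive multiplicatively dependent triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b,c>1$ be distinct integers with $a\notin\{2,8\}$, and suppose that
$(a+i,b+i,c+i)$ is multiplicatively dependent for $i=0,1,2$. Vukusic and Ziegler
showed that $b$ and $c$ are then effectively bounded in terms of $a$. We deduce
this from a known fact about pairs in about a page, with two linear forms in
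logarithms and no case distinction. We also give an elementary proof of the fact
about pairs. The argument yields the bound $\exp(\kappa(\log a)^9)$, where
$\kappa$ is an effectively computable absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

A tuple $(z_1,\dots,z_n)$ of integers greater than $1$ is
\textit{multiplicatively dependent} if $\log z_1,\dots,\log z_n$ are linearly
dependent over $\Q$.

By a theorem of Dubickas and Sha \cite{DS}, a tuple with distinct entries has
only finitely many multiplicatively dependent translates $(z_1+t,\dots,z_n+t)$
with $t$ a positive integer. Vukusic and Ziegler \cite{VZ} studied the first few
translates. Their main theorem bounds $b$ and $c$ effectively in terms of
$a\notin\{2,8\}$ when $(a,b,c)$ and its next two translates are all
multiplicatively dependent. Since then, Bennett, Pink and Vukusic \cite{BPV} have
treated the case $a=2$, and Shparlinski and Sleiman \cite{SS} have considered a
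counting problem for two consecutive triples. Neither paper reproves the theorem,
and the original proof is the only one we know of.

That proof has four cases, according to how many of the three triples contain a
dependent pair, and three of these cases split further. Each time, $b+i$ and
$c+i$ are written in terms of the prime factors of $a+i$ and an unknown base. The
unknown bases are then eliminated, and a separate argument shows that the
resulting linear form in logarithms is non-zero. The proof quotes Matveev's bound
\cite{Matveev}, Gy\H{o}ry's theorem on $S$-unit equations \cite{Gyory} and
Bennett's theorem on Pillai's equation \cite{Bennett}.

Here we work directly with the three relations
\[
  r_i\log(a+i)+s_i\log(b+i)+t_i\log(c+i)=0 \qquad (i=0,1,2).
\]
Up to small errors, these are three linear equations in the two unknowns $\log b$
and $\log c$. Eliminating both unknowns bounds $\log b$ in terms of $\log\log c$.
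Eliminating only $\log c$ then bounds $c$. Zero coefficients need no separate
treatment, and a pigeonhole argument replaces the non-vanishing checks. Apart
from textbook facts, only Matveev's bound is used without proof.

The plan of first bounding the smaller unknown by elimination, and then feeding
this bound into another linear form, is taken from \cite{VZ}. Replacing
$\log(x+i)$ by $\log x$ to shorten a linear form is a familiar device, used for
example in \cite{Tijdeman} and \cite{BPV}. It is also well known that
multiplicative relations can be chosen with small exponents \cite{LvdP,PSSS}, and
this is applied to consecutive triples in \cite{SS}.

Section~\ref{sec:pairs} proves the known result on pairs that we need. A reader
who prefers to quote it, as is done in \cite{VZ}, needs only its statement. The
main theorem is stated in Section~\ref{sec:triples} and proved in
Section~\ref{sec:proof}. All constants implied by $\ll$ are absolute and
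effectively computable.

\section{Multiplicatively dependent pairs and their translates}\label{sec:pairs}

\begin{thm}[LeVeque, Bennett]\label{thm:pairs}
Let $1<x<y$ be integers and let $d\in\{1,2\}$. If $(x,y)$ and $(x+d,y+d)$ are
multiplicatively dependent, then $(x,y)=(2,8)$.
\end{thm}

As observed in \cite{VZ}, this restates a theorem of LeVeque \cite{LeVeque} for
$d=1$ and a case of \cite[Theorem~1.5]{Bennett} for $d=2$. We derive it from two
classical facts about Pell equations. The first is St{\o}rmer's theorem
\cite{Stormer} (see also \cite{Lehmer}), and the second is a special case of a
theorem of Nagell \cite{Nagell}. We include proofs, which follow standard lines.

\begin{lem}\label{lem:pell}
\textup{(i)} Let $X,Y,Z>1$ be integers with $Y^2-1=(X^2-1)Z^2$. Then some prime
factor of $Z$ does not divide $X^2-1$.

\textup{(ii)} If $z>1$ is an integer and $z^2+2$ is a power of $3$, then $z=5$.
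\end{lem}

\begin{proof}
(i) Put $D=X^2-1$ and $(X+\sqrt D)^N=T_N+U_N\sqrt D$. Since $(X,1)$ is the
fundamental solution of $T^2-DU^2=1$, we have $Z=U_N$ for some $N>1$. Let $p$ be
a prime factor of $N$. Then $Z$ is divisible by
\[
  U_p=pX^{p-1}+\tbinom p3X^{p-3}D+\tbinom p5X^{p-5}D^2+\cdots>p .
\]
Suppose that every prime factor of $U_p$ divides $D$. Each of them then divides
$pX^{p-1}$ but not $X$, and so equals $p$. Hence $p\mid D$, $p\nmid X$ and
$p^2\mid U_p$. For $p\ne3$ this contradicts $U_p\equiv pX^{p-1}\pmod{p^2}$. For
$p=3$ it is impossible because $U_3=(2X-1)(2X+1)$ is not a prime power.

(ii) Reduction modulo $4$ shows that the exponent is odd, so $z^2-3w^2=-2$ with
$w$ a power of $3$. As $z$ and $w$ are odd, $(z+w\sqrt3)/(1+\sqrt3)$ lies in
$\Z[\sqrt3]$. It exceeds $1$ and has norm $1$, so it is a power of $2+\sqrt3$.
Thus $w$ occurs in the sequence given by $w_0=1$, $w_1=3$ and
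$w_{N+1}=4w_N-w_{N-1}$. Modulo $153=9\cdot17$, this sequence consists of the block
\[
  1,\ 3,\ 11,\ 41,\ 0,\ -41,\ -11,\ -3,\ -1
\]
repeated with alternating sign. Every term divisible by $9$ is therefore
divisible by $17$. Hence $w\le3$ and $z=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By unique factorisation we can write
\[
  x=u^k,\qquad y=u^l,\qquad x+d=v^m,\qquad y+d=v^n
\]
with integers $u,v\ge2$, $1\le k<l$, $1\le m<n$ and $\gcd(k,l)=\gcd(m,n)=1$.

If all four exponents are odd, take $X=1+2x/d$, $Y=1+2y/d$ and
$Z=u^{(l-k)/2}v^{(n-m)/2}$. Then $X^2-1=(2/d)^2u^kv^m$ and $Y^2-1=(X^2-1)Z^2$,
contrary to Lemma~\ref{lem:pell}(i).

Suppose next that one of $k,l$ is even, so that the other is odd. Both
$u^k=v^m-d$ and $u^l=v^n-d$ are congruent to $-1$ modulo $v+1-d$. Computing
$u^{kl}$ in two ways shows that $v+1-d$ divides $2$. Moreover, some power of $v$
equals $z^2+d$, where $z>1$ is a power of $u$. This number exceeds $4$ and is not
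divisible by $4$, so $v\neq2$. Hence $d=2$ and $v=3$, and
Lemma~\ref{lem:pell}(ii) gives $u=5$. But $3$ divides both $5^k+2$ and $5^l+2$
only if $k$ and $l$ are both even, a contradiction.

So $k$ and $l$ are odd, and exactly one of $m,n$ is even. Assume that $d=2$. Then
$u$ and $v$ are odd, since otherwise $4$ would divide both $y$ and $y+2$. The
numbers $v^m-1=u^k+1$ and $v^n-1=u^l+1$ are odd multiples of $u+1$, so they have
the same $2$-adic valuation. This is impossible, as exactly one of them is an odd
multiple of $v-1$.

Hence $d=1$ and $x=\gcd(v^m-1,v^n-1)=v-1$, so $m=1$ and $n$ is even. With
$z=v^{n/2}\ge3$ we have $u^l=(z-1)(z+1)$ and $u\mid z-1$. Therefore $z+1$ is a
power of $2$, $z-1\equiv2\pmod4$, and $u=2w$ with $w$ odd. It follows that
$2w^l=z-1<z+1=2^{l-1}$. This forces $w=1$ and $z=3$, that is, $(x,y)=(2,8)$.
\end{proof}

\section{Three consecutive multiplicatively dependent triples}\label{sec:triples}

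We prove the main theorem of \cite{VZ} in the following form.

\begin{thm}\label{thm:main}
Let $a\ge3$ and $1<b<c$ be integers with $a\notin\{b,c\}$ and $(a,b)\ne(8,2)$. If
$(a+i,b+i,c+i)$ is multiplicatively dependent for $i=0,1,2$, then
\[
  \max\{a,b,c\}<\exp\bigl(\kappa(\log a)^9\bigr),
\]
where $\kappa$ is an effectively computable absolute constant.
\end{thm}

Since $b$ and $c$ may be interchanged, this contains \cite[Theorem~5]{VZ}, which
assumes $a\notin\{2,8\}$ and gives an unspecified effective bound $C(a)$. It was
noted in \cite{BPV} that $a=8$ can be allowed when $b>2$.

The remaining exceptions are necessary. For $(a,b)=(8,2)$ one can take any
$c=10^e-2$ with $e\ge2$, see \cite{VZ}. For $a=2$ one can take
$(b,c)=(2^e-2,\,2^{2e}-2^{e+1})$ with $e\ge3$, see \cite{BPV}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Auxiliary results}

We use \cite[Corollary~2.3]{Matveev} for rational integers, with $n=3$ and $n=4$.
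It does not require the $\alpha_j$ to be multiplicatively independent.

\begin{knownthm}[Matveev]\label{thm:matveev}
Let $\alpha_1,\dots,\alpha_n\ge2$ and $k_1,\dots,k_n$ be integers with
$|k_j|\le B$ for all $j$. If $\Lambda=k_1\log\alpha_1+\dots+k_n\log\alpha_n$ is
not zero, then
\[
  \log|\Lambda|>-1.4\cdot30^{n+3}n^{4.5}\,(1+\log B)\,
  \log\alpha_1\cdots\log\alpha_n .
\]
\end{knownthm}

\begin{lem}\label{lem:cross}
Let $H\ge1$, and let $V\subset\Z^3\cap[-H,H]^3$ be a set that does not span
$\Q^3$. Then some non-zero vector in $\Z^3\cap[-2H^2,2H^2]^3$ is orthogonal to $V$.
\end{lem}

\begin{proof}
If necessary, add standard basis vectors to $V$ until it spans a plane. Then take
the cross product of two independent members.
\end{proof}

\subsection{The three relations}

Let $a,b,c$ be as in Theorem~\ref{thm:main} and put $L=\log c$. We may assume
that $c>\max\{a,8\}$, so that in particular $\log L\gg1$. We have to show that
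$L\ll(\log a)^9$.

Fix $i\in\{0,1,2\}$, and write $\nu_p$ for the $p$-adic valuation. An integer
vector $(r_i,s_i,t_i)$ satisfies
\begin{equation}\label{eq:rel}
  r_i\log(a+i)+s_i\log(b+i)+t_i\log(c+i)=0
\end{equation}
exactly when it is orthogonal to $(\nu_p(a+i),\nu_p(b+i),\nu_p(c+i))$ for every
prime $p$. These vectors have entries $\ll L$, and by hypothesis they do not span
$\Q^3$. By Lemma~\ref{lem:cross} we can fix a non-zero solution of \eqref{eq:rel}
with $|r_i|,|s_i|,|t_i|\ll L^2$. We claim that
\begin{equation}\label{eq:two}
  \text{at least two of $r_0,r_1,r_2$ and at least two of $t_0,t_1,t_2$ are non-zero.}
\end{equation}
Indeed, let $i<j$. If $r_i=r_j=0$, then $(b+i,c+i)$ and $(b+j,c+j)$ are
multiplicatively dependent. Theorem~\ref{thm:pairs} gives $c+i=8$, contrary to
$c>8$. In the same way, $t_i=t_j=0$ gives $\{a+i,b+i\}=\{2,8\}$. Then $i=0$ and
$(a,b)=(8,2)$, which is excluded.

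\subsection{A bound for $b$}

By Lemma~\ref{lem:cross} there is a non-zero integer vector
$(\lambda_0,\lambda_1,\lambda_2)$ with $|\lambda_i|\ll L^4$ and
\begin{equation}\label{eq:lambda}
  \sum_{i=0}^2\lambda_is_i=\sum_{i=0}^2\lambda_it_i=0 .
\end{equation}
Multiply \eqref{eq:rel} by $\lambda_i$ and sum over $i$. In view of
\eqref{eq:lambda}, the result is
\[
  \Lambda_1:=\sum_{i=0}^2\lambda_ir_i\log(a+i)
  =-\sum_{i=0}^2\lambda_i\Bigl(s_i\log\frac{b+i}{b}+t_i\log\frac{c+i}{c}\Bigr).
\]
The logarithms on the right lie in $[0,2/b]$, so $|\Lambda_1|\ll L^6/b$.

By \eqref{eq:rel}, no pair $(s_i,t_i)$ equals $(0,0)$. So \eqref{eq:lambda}
forces at least two of the three $\lambda_i$ to be non-zero. At least two of the
three $r_i$ are non-zero as well, and hence $\lambda_ir_i\ne0$ for some $i$.
Moreover, $(a,a+1,a+2)$ is multiplicatively independent: $a+1$ is coprime to its
neighbours, and $a$ and $a+2$ have the same prime factors only if both are powers
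of $2$, that is, only if $a=2$. Thus $\Lambda_1\ne0$, and
Theorem~\ref{thm:matveev} with $B\ll L^6$ gives
\begin{equation}\label{eq:b}
  \log b\ll(\log a)^3\log L .
\end{equation}

\subsection{A bound for $c$}

By \eqref{eq:two} there are $i<j$ with $t_it_j\ne0$. The relations \eqref{eq:rel}
for $i$ and $j$ give
\[
  \Lambda_2:=t_jr_i\log(a+i)+t_js_i\log(b+i)-t_ir_j\log(a+j)-t_is_j\log(b+j)
  =t_it_j\log\frac{c+j}{c+i}.
\]
The right-hand side shows that $0<|\Lambda_2|\ll L^4/c$. We apply
Theorem~\ref{thm:matveev} to the left-hand side, with $B\ll L^4$, and insert
\eqref{eq:b}:
\[
  L\ll(\log a)^2(\log b)^2\log L\ll(\log a)^8(\log L)^3\ll(\log a)^8L^{1/9}.
\]
Hence $L\ll(\log a)^9$, and Theorem~\ref{thm:main} is proved. \qed

\section{An open problem}

The argument gives no bound for $a$, because three relations do not in general
suffice to eliminate three unknown logarithms. It therefore leaves open the
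following question, which is essentially the one raised in \cite{BPV}.

\begin{question}
Is the set of integer triples $3\le a<b<c$ for which $(a+i,b+i,c+i)$ is
multiplicatively dependent for $i=0,1,2$ finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bennett}
M.~A. Bennett.
On some exponential equations of S.~S. Pillai.
\emph{Canad. J. Math.}, 53(5):897--922, 2001.

\bibitem{BPV}
M.~A. Bennett, I.~Pink, and I.~Vukusic.
More on consecutive multiplicatively dependent triples of integers.
\emph{J. Th\'eor. Nombres Bordeaux}, 38(1):179--222, 2026.

\bibitem{DS}
A.~Dubickas and M.~Sha.
Multiplicative dependence of the translations of algebraic numbers.
\emph{Rev. Mat. Iberoam.}, 34(4):1789--1808, 2018.

\bibitem{Gyory}
K.~Gy\H{o}ry.
On the number of solutions of linear equations in units of an algebraic number field.
\emph{Comment. Math. Helv.}, 54:583--600, 1979.

\bibitem{Lehmer}
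D.~H. Lehmer.
On a problem of St\"ormer.
\emph{Illinois J. Math.}, 8:57--79, 1964.

\bibitem{LeVeque}
W.~J. LeVeque.
On the equation $a^x-b^y=1$.
\emph{Amer. J. Math.}, 74:325--331, 1952.

\bibitem{LvdP}
J.~H. Loxton and A.~J. van der Poorten.
Multiplicative dependence in number fields.
\emph{Acta Arith.}, 42:291--302, 1983.

\bibitem{Matveev}
E.~M. Matveev.
An explicit lower bound for a homogeneous rational linear form in the logarithms
of algebraic numbers. II.
\emph{Izv. Math.}, 64(6):1217--1269, 2000.

\bibitem{Nagell}
T.~Nagell.
Verallgemeinerung eines Fermatschen Satzes.
\emph{Arch. Math.}, 5:153--159, 1954.

\bibitem{PSSS}
F.~Pappalardi, M.~Sha, I.~E. Shparlinski, and C.~L. Stewart.
On multiplicatively dependent vectors of algebraic numbers.
\emph{Trans. Amer. Math. Soc.}, 370:6221--6244, 2018.

\bibitem{SS}
I.~E. Shparlinski and N.~Sleiman.
Counting consecutive multiplicatively dependent triples, 2026.
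arXiv:2609.29408.

\bibitem{Stormer}
C.~St{\o}rmer.
Quelques th\'eor\`emes sur l'\'equation de Pell $x^2-Dy^2=\pm1$ et leurs applications.
\emph{Skr. Vidensk.-Selsk. Christiania, Math.-Naturv. Kl.}, no.~2, 1897.

\bibitem{Tijdeman}
R.~Tijdeman.
On the equation of Catalan.
\emph{Acta Arith.}, 29:197--209, 1976.

\bibitem{VZ}
I.~Vukusic and V.~Ziegler.
Consecutive tuples of multiplicatively dependent integers, 2021.
arXiv:2103.08542.

\end{thebibliography}

\end{document}
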